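\documentclass[prl,twocolumn,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Adiabatic simulation of quantum circuits in time proportional to
size times depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any quantum circuit with $L$ gates and depth $N$ can be
simulated adiabatically with a gap of order $1/(LN)$ and a running time
of order $LN$, up to logarithmic factors. The best gap previously proved
was of order $1/L^2$. The Hamiltonian is two-body, has bounded strength
and degree, and has a unique ground state along the whole path. For deep
circuits on a line of qubits it is nearest-neighbor on a square lattice
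and the logarithms disappear. We give upper bounds on the gap that match
these results for history-state Hamiltonians and, at logarithmic depth,
for all local Hamiltonians of bounded strength.
\end{abstract}

\maketitle

\textit{Introduction.}--- An adiabatic quantum computation
\cite{Farhi} starts in the product ground state of a local Hamiltonian
and deforms the Hamiltonian slowly until its ground state holds the
answer. Every quantum circuit can be simulated in this way with
polynomial overhead \cite{Aharonov,Kempe,Oliveira}. The overhead is
governed by the energy gap, which controls the running time and also
protects the computer from excitation. We ask how large the gap can be
when the ground state is unique, every term of the Hamiltonian has norm
at most $\cE$, and every particle enters a bounded number of terms.
(Schemes that keep the data in a degenerate ground space \cite{Bacon}
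are of a different kind.)

Let the circuit have $M$ qubits, $L$ one- and two-qubit gates, and depth
$N$. The Feynman-Kitaev construction \cite{Kitaev} applies the gates one
at a time under a single clock. Its gap is $\Theta(\cE/L^2)$
\cite{Deift,Dooley}, and reweighting the clock does not improve this
scaling \cite{Bausch,Caha}. Ganti and Somma asked whether a larger gap
is possible and identified obstacles to one \cite{Ganti}. Mizel, Lidar,
and Mitchell \cite{MLM} gave each qubit its own clock, following
Ref.~\cite{MMC} (see also Ref.~\cite{Margolus}). They stated a running
time $O((MN)^2)$ and obtained a variational upper bound of order
$\cE/(MN^2)$ on the gap, but their lower bound was later found to be
incomplete \cite{BT,GTV}. In units of $\cE$, the lower bounds since
proved for local clocks are of order $(MN)^{-2}$ for the clock of a deep
one-dimensional circuit \cite{BT}, $m^{-3}$ for an $m\times m$ grid
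holding $O(m)$ gates \cite{GTV} (see also Ref.~\cite{Lloyd}), and
$M^{-3.09}N^{-2}\log^{-6}M$ for an arbitrary circuit \cite{BCNY}. A
construction without clocks has a bound exponentially small in $N$
\cite{ABN}. Teleportation has been proposed as a route to larger gaps
\cite{MLM,Mizel}, but we know of no proof for interacting qubits. To our
knowledge, no proved bound for general circuits exceeds the order
$\cE/L^2$.

Here we prove the following. Fix $0<\epsilon<1$, on which alone the
implied constants depend, and let $W=\lceil L/N\rceil$ be the mean width
of the circuit. \emph{There is an explicit Hamiltonian $H(\lambda)$,
$0\le\lambda\le1$, on $O(L\log^2 2W)$ particles of bounded dimension. It
consists of one- and two-body terms of norm at most $\cE$, with $O(1)$
terms per particle. Its ground state is unique for all $\lambda$ and is
a product state at $\lambda=0$. Its gap in the full Hilbert space, and
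the time $T$ needed to reach $\lambda=1$, obey}
\begin{equation}
\Delta=\Omega\!\left(\frac{\cE}{LN\log^4 2W}\right),\quad
T=\frac{\hbar}{\cE}\,O(LN\log^4 2W).
\label{main}
\end{equation}
\emph{A final measurement succeeds with probability at least
$1-\epsilon$, and success leaves the exact output state of the circuit.
If the gates act on neighboring qubits of a line and $N\ge M$, one can
instead use $O(MN)$ particles with nearest-neighbor couplings on a
square lattice, with}
\begin{equation}
\Delta=\Omega\!\left(\frac{\cE}{MN^2}\right),\quad
T=\frac{\hbar}{\cE}\,O\!\left(M(N+M\log M)^2\right).
\label{line}
\end{equation}
Equation~(\ref{main}) improves on $\cE/L^2$ by a factor $W/\log^4 2W$.
For circuits of polylogarithmic depth, which suffice for the quantum
part of factoring \cite{Cleve}, the time is linear in $L$ up to
logarithms. Equation~(\ref{line}) attains the scaling estimated in
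Ref.~\cite{MLM}. For example, the linear-array circuit for factoring an
$\ell$-bit integer has $M=O(\ell)$ and $N=O(\ell^3)$ \cite{Fowler}. This
gives $T=O(\ell^7)$, compared with $L^2\sim\ell^8$ for a single clock
and the $\ell^{10}$ quoted in Ref.~\cite{MLM}.

The idea is to tie about $W$ clocks loosely together. A single clock
must travel a distance $L$. The bound clocks act as one particle of mass
$W$ that travels a distance of about $N$, which suggests a gap
$1/(WN^2)$. The difficulty is that a tightly bound object on a lattice
is pinned, since advancing it requires many constituents to move in a
coordinated way. We tie the clocks along a tree, as in synchronizers for
distributed computing \cite{Awerbuch}, and prove that a logarithmic
amount of slack on each edge removes the pinning. The proof is a
comparison of Markov chains by paths \cite{Diaconis}. It uses a
randomized version of the depth-first order that Ref.~\cite{Berger}
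applied to spin systems on trees. We set $\hbar=\cE=1$ from here on and
write $C$ for constants that may change from line to line.

\textit{Single rail.}--- Call a register with states $\ket{x}$,
$x=0,\dots,R$, a rail. For $0<q\le1$ the operator
$\sum_{x=1}^R(\ket{x}-q\ket{x-1})(\bra{x}-q\bra{x-1})$ annihilates
$\sum_xq^x\ket{x}$. Its other eigenvalues are those of the tridiagonal
Gram matrix of the vectors $\ket{x}-q\ket{x-1}$, namely
$1+q^2-2q\cos\frac{\pi j}{R+1}$ for $j=1,\dots,R$ \cite{MLM}. The gap is
\begin{equation}
\gamma=(1-q)^2+4q\sin^2\tfrac{\pi}{2R+2}
\ge\tfrac14\left(1-q+\tfrac{1}{R+1}\right)^2 .
\label{gamma}
\end{equation}
To check the inequality, bound the sine below by $1/(R+1)$ and treat
$q\ge1/4$ and $q<1/4$ separately. Let $\nu(x)\propto q^{2x}$ be the
ground state distribution. Writing a general state as
$\sum_x\sqrt{\nu(x)}f(x)\ket{x}$ puts the gap bound in the form
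\begin{equation}
\Var_\nu f\le\gamma^{-1}\sum_{x=1}^R\nu(x)\,|f(x)-f(x-1)|^2 .
\label{single}
\end{equation}

\textit{Multiple rails.}--- Take a tree with root $r$, $n$ vertices, and
height $d$, and attach a rail with reading $x_v$ to each vertex $v$. Let
$\bar c$ be the parent of $c$. A configuration $x$ is \emph{allowed} if
\begin{align}
\eta_r&\equiv x_r\in\{0,\dots,R_0\},\notag\\
\eta_c&\equiv x_c-x_{\bar c}\in\{0,\dots,R\}\qquad(c\ne r).
\label{allowed}
\end{align}
We use two trees: the complete binary tree with slack $R=d$, and the
path, rooted at one end, with $R=1$. In both cases $R_0\ge dR$. Let
$\one_u$ be the unit vector of vertex $u$. The clock Hamiltonian is
\begin{equation}
K(\lambda)=\sum_{x,u}\big(\ket{x+\one_u}-\lambda\ket{x}\big)
\big(\bra{x+\one_u}-\lambda\bra{x}\big),
\label{K}
\end{equation}
where both $x$ and $x+\one_u$ must be allowed. It annihilates the state
$\sum_x\lambda^{|x|}\ket{x}$, with $|x|=\sum_vx_v$. We will show that,
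with $h=1-\lambda$ and a suitable constant $C\ge2$, the gap of $K$ above
this state is at least $\delta(\lambda)$, where
\begin{equation}
\frac{1}{\delta(\lambda)}=C\left[\frac{n}{(nh+1/R_0)^2}
+\frac{d}{h+1/(nR)}\right].
\label{delta}
\end{equation}
Note that $\delta\le1$, that $\delta$ decreases with $\lambda$, and that
$1/\delta(1)=O(nR_0^2)$. By continuity of eigenvalues we may assume
$\lambda>0$.

Let $\pi(x)\propto\lambda^{2|x|}$ be the ground state distribution. The
state $\sum_x\sqrt{\pi(x)}f(x)\ket{x}$ has energy $\sum_uD_u$, where
\[
D_u=\sum_y\pi(y+\one_u)\,|f(y+\one_u)-f(y)|^2 .
\]
Our task is to bound $\Var_\pi f$ by this energy. Let $\cT_v$ be the
subtree rooted at $v$, let $m_v$ be its size, and put
$\one_{\cT_v}=\sum_{u\in\cT_v}\one_u$. Since $|x|=\sum_vm_v\eta_v$, the
$\eta_v$ are independent under $\pi$, and each has the single-rail
distribution with $q=\lambda^{m_v}$. Let $\gamma_v$ be the corresponding
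gap (\ref{gamma}). The variance of a function of independent variables
is at most the sum of its expected variances in each variable
\cite{Efron}. Raising $\eta_v$ alone adds $\one_{\cT_v}$ to $x$, so
Eq.~(\ref{single}) gives
\begin{equation}
\Var_\pi f\le\sum_v\frac{1}{\gamma_v}\sum_x\pi(x+\one_{\cT_v})\,
|f(x+\one_{\cT_v})-f(x)|^2 .
\label{ES}
\end{equation}

We now break the move $x\to x+\one_{\cT_v}$ into $m_v$ moves of single
rails, along a random route. For each $c\in\cT_v$ other than $v$, toss
an independent coin $b_c$ that equals $1$ with probability $\eta_c/R$
and $0$ otherwise. The route is defined recursively. To advance the
subtree of a vertex $w$, first advance the subtrees of its children with
$b_c=0$, then raise $x_w$ by one, and then advance the subtrees of its
children with $b_c=1$. Siblings with equal coins are taken in a fixed
order. A child that moves before its parent has $\eta_c<R$, and a child
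that moves after its parent has $\eta_c>0$. Hence every configuration on
the route is allowed.

The key fact is that these routes do not crowd together. \emph{Fix $v$,
a vertex $u\in\cT_v$, and an allowed $y$. The probability that the route
from $x$ is at $y$ just before $u$ moves, summed over all $x$, is at
most $\kappa=e^4$.}

Consider the binary tree first. The coins alone determine which vertices
have moved before $u$, so $b$ and $y$ determine $x$. The sum over $x$ is
therefore a sum over $b$ of the product over $c$ of the probabilities of
the values $b_c$. Put $\zeta_c=y_c-y_{\bar c}$. If $\bar c$ is not on
the line of descent from $v$ to $u$ (ends included), then $c$ and
$\bar c$ have either both moved or both not moved. In that case
$\eta_c=\zeta_c$, and the factors for $b_c=0$ and $b_c=1$ add up to one.
There are at most $2d$ other vertices $c$. For these, $b_c=0$ implies
$\eta_c\in\{\zeta_c-1,\zeta_c\}$, so the factor is at most
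$1-(\zeta_c-1)/R$. Likewise $b_c=1$ implies
$\eta_c\in\{\zeta_c,\zeta_c+1\}$, so the factor is at most
$(\zeta_c+1)/R$. These two bounds do not depend on the other coins, and
they add up to $1+2/R$. The whole sum is thus at most
$(1+2/R)^{2d}\le e^4$, because $R=d$.

For the path, $R=1$ makes the coins deterministic: $b_c=\eta_c$. Let
$v=v_0,v_1,\dots,v_k=u$ be the line of descent. For $i<k$, the vertex
$v_i$ moves before $u$ exactly when $\eta_{v_{i+1}}=1$. Consequently
$\zeta_{v_i}=\eta_{v_i}+\eta_{v_{i+1}}-\eta_{v_i}=\eta_{v_{i+1}}$ for
$1\le i<k$, and $y$ reveals which of $v_1,\dots,v_{k-1}$ have moved. It
remains only to specify whether $v_0$ has moved and whether the part of
the path below $u$ has moved. At most four $x$ contribute, and the claim
follows.

Let $y_0=x,y_1,\dots,y_m$ be a route, with $m=m_v$. We have
$\pi(y_m)=\lambda^{2(m-j)}\pi(y_j)$, so the Cauchy-Schwarz inequality
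gives
\[
\pi(y_m)|f(y_m)-f(y_0)|^2\le
s_v\sum_{j=1}^m\pi(y_j)|f(y_j)-f(y_{j-1})|^2,
\]
where $s_v=\sum_{j=0}^{m_v-1}\lambda^{2j}\le\min(m_v,1/h)$. Average over
the coins, sum over $x$, and apply the claim. The inner sum in
Eq.~(\ref{ES}) is then at most $\kappa s_v\sum_{u\in\cT_v}D_u$, and
therefore
\begin{equation}
\Var_\pi f\le\kappa\Big(\max_u\sum_{v:\,u\in\cT_v}
\frac{s_v}{\gamma_v}\Big)\sum_uD_u .
\label{poincare}
\end{equation}

It remains to sum $s_v/\gamma_v$ over $u$ and its ancestors. We use
Eq.~(\ref{gamma}) and $1-\lambda^m\ge\frac12\min(1,mh)$. Each vertex
with $m_vh>1$ contributes at most $C/h$. There are at most $d+1$ such
vertices, and they occur only when $h>1/n$, so the second term of
Eq.~(\ref{delta}) covers them. If $nh\le1$, the root contributes at most
the first term. Every remaining vertex has $m_vh\le1$ and contributes at
most $Cm_v/(m_vh+1/R)^2$. On the path this is at most $C\min(n,1/h)$,
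and there are at most $d$ such vertices. On the binary tree it is at
most $C\min(m_vR^2,1/(m_vh^2))$. Since $m_v$ at least doubles from each
level to the next, these bounds sum geometrically on both sides of
$m_v=1/(Rh)$, to at most $C\min(nR^2,R/h)$. For both trees the total is
at most $Cd\min(nR,1/h)$, which is again covered by the second term.
This proves Eq.~(\ref{delta}).

\textit{Multiple qubits.}--- To attach gates to the clock, we describe
it by a directed acyclic graph. The nodes are the pairs $(v,t)$ with
$1\le t\le R_0+R\,\mathrm{depth}(v)$. The \emph{clock arrows} are
\[
(v,t)\to(v,t+1),\quad(c,t)\to(\bar c,t),\quad(\bar c,t)\to(c,t+R),
\]
whenever both ends exist. Call a set $S$ of nodes \emph{closed} if it
contains all predecessors of its members. The three kinds of arrow say
that $S=\{(v,t):t\le x_v\}$ for some $x$, that $x_c\ge x_{\bar c}$, and
that $x_c\le x_{\bar c}+R$. Closed sets are thus the same as allowed
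configurations, and the moves in Eq.~(\ref{K}) add or remove one node.
We say that the nodes of $S$ have \emph{fired}. On the path, arrows of
the first kind are implied by the others, and we omit them.

We assume that the circuit acts on $\ket{0\cdots0}$ and that every qubit
meets some gate. Each gate is placed on its own node, and consecutive
gates on the same qubit are joined by a \emph{data arrow}. We choose the
placement so that the data arrows impose no new condition on closed
sets.

For a general circuit, split the layers so that each has at most $W$
gates. This gives at most $N+L/W\le2N$ layers \cite{Brent}. Use the
binary tree of height $d=\max(1,\lceil\log_2W\rceil)$, which has at
least $W$ leaves and $n<4W$ vertices. Put the gates of layer $i$ on
distinct leaves at $t_i=(2N+i)d^2$. Every leaf reading lies between
$x_r$ and $x_r+d^2$. If a gate of a layer later than $i$ has fired, then
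$x_r\ge t_{i+1}-d^2=t_i$, so all of layer $i$ has fired. The data arrows
are therefore automatically respected. We set $\tau=2Nd^2$.

For a circuit on a line of $M\ge3$ qubits, use the path with vertices
$j=0,\dots,M-2$, rooted at $j=0$. Draw the node $(j,t)$ at the point
$(j,\theta)$ with $\theta=2t-j$. Each clock arrow then leads from
$(j,\theta)$ to $(j\pm1,\theta+1)$, which are nearest neighbors on a
square lattice turned by $45^\circ$. At the cost of a constant factor in
$N$, bring the circuit to brickwork form, in which layer $i$ has a gate
on qubits $j+1$ and $j+2$ for each $j\equiv i\pmod 2$. Put this gate at
$\theta=4N+i$. An end qubit that is idle in some layer joins the nearest
gate as a spectator. Every data arrow now runs alongside a clock arrow.
We set $\tau=N$.

In both cases no gate has fired if $x_r<\tau$, and every gate has fired
if $x_r\ge3\tau$. (For the line, use $x_r\le x_j\le x_r+j$ and $j<N$.)
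Choose $R_0=\lceil6\tau/\epsilon\rceil$. The distribution of $x_r$ is
nonincreasing for every $\lambda$ and uniform at $\lambda=1$, so
\begin{align}
\pi(x_r<\tau)&\ge\epsilon/8\quad\text{for all }\lambda,\label{start}\\
\pi(x_r\ge3\tau)&\ge1-\epsilon/2\quad\text{at }\lambda=1.\label{finish}
\end{align}
There are $O(nR_0)$ nodes, each of bounded degree. The quantity $nR_0^2$
is $O(LN\log^42W)$ for a general circuit and $O(MN^2)$ for the line.

\textit{Two-body Hamiltonian.}--- Each node is one particle. It consists
of a flag qubit, which reads $1$ if the node has fired, and one
\emph{port} for each incident arrow. A port is either empty ($\circ$) or
holds a token ($\bullet$). Tokens on data arrows carry a qubit. In
addition, each qubit has an incoming \emph{input port} at its first gate
and an outgoing \emph{output port} at its last gate. The particles have
bounded dimension. Up to an overall constant that normalizes the terms,
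\begin{equation}
H(\lambda)=\sum_eF_e^\dagger F_e+H_{\rm hop}+H_{\rm legal}+H_{\rm in}.
\label{H}
\end{equation}

For each arrow, $H_{\rm legal}$ assigns energy $1$ unless the tail flag,
tail port, head port, and head flag read
\[
(0,\circ,\circ,0),\quad(1,\bullet,\circ,0),\quad(1,\circ,\bullet,0),
\quad\text{or}\quad(1,\circ,\circ,1).
\]
It also assigns energy $1$ to an input port unless it is occupied
exactly when its flag is $0$, and to an output port unless it is
occupied exactly when its flag is $1$. In a \emph{legal} state, meaning
one annihilated by $H_{\rm legal}$, the fired nodes form a closed set
$S$. Each arrow leaving $S$ holds one token, at its tail or at its head,
and each qubit of the circuit is carried by exactly one token.

For each arrow, $H_{\rm hop}$ contains the projector onto the token state
$\ket{-}$, where
$\ket{\pm}=(\ket{\bullet\circ}\pm\ket{\circ\bullet})/\sqrt2$, times the
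identity on any carried qubit. These projectors commute. The term
$H_{\rm in}$ assigns energy $1$ to each input port that holds a qubit in
state $\ket{1}$.

The remaining terms act on single particles. Let node $e$ have $i_e$
incoming arrows, $o_e$ outgoing arrows, and gate $U_e$ (the identity if
it has none). Let $F_e^-$ map the states with flag $0$, all incoming
ports occupied, and all outgoing ports empty to the state of the qubits
they carry, and let it annihilate all other basis states. Define $F_e^+$
in the same way for flag $1$, incoming ports empty, and outgoing ports
occupied. Then
\begin{equation}
F_e=2^{o_e/2}F_e^+-\lambda\,2^{i_e/2}\,U_eF_e^- .
\label{F}
\end{equation}

Every term of $H$ is positive semidefinite and maps legal states to
legal states. Hence $H\ge1$ on the orthogonal complement of the legal
subspace. On the legal subspace we rotate the gates away in the usual
manner \cite{Kitaev}, conjugating the component with fired set $S$ by
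the product of the gates in $S$. This replaces each $U_e$ by the
identity and leaves the other terms unchanged. The result is block
diagonal in the input string $z\in\{0,1\}^M$. The block $z=0$ is
\[
H_0=\sum_eF_e^\dagger F_e+H_{\rm hop},
\]
acting on $S$ and the token positions. Every other block is at least
$H_0+\Pi$, where $\Pi$ projects onto $x_r<\tau$.

To find the gap of $H_0$, write a state as $\phi=\sum_Y\phi_Y$, where
$Y$ is the set of arrows whose token is in state $\ket{-}$. The
component $\phi_\emptyset$ is a state of the clock alone. The powers of
$2$ in Eq.~(\ref{F}) cancel the amplitudes in $\ket{+}$, so that
$\sum_e\|F_e\phi_\emptyset\|^2=\bra{\phi_\emptyset}K\ket{\phi_\emptyset}$.
Thus $H_0$ annihilates the normalized state
\[
\ket{\Psi}\propto\sum_S\lambda^{|S|}\ket{S}\ket{+\cdots+}.
\]
Let $\phi^{(e)}$ be the sum of the $\phi_Y$ over nonempty sets $Y$ of
arrows incident to $e$. Projecting the tokens on all other arrows onto
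$\ket{+}$ commutes with $F_e$ and cannot increase a norm, so
\begin{align*}
\|F_e\phi\|^2&\ge\|F_e(\phi_\emptyset+\phi^{(e)})\|^2\\
&\ge\tfrac12\|F_e\phi_\emptyset\|^2-\|F_e\|^2\|\phi^{(e)}\|^2 .
\end{align*}
Each nonempty $Y$ contributes to $\phi^{(e)}$ for at most two nodes.
Therefore
$\sum_e\|\phi^{(e)}\|^2\le2\|\phi-\phi_\emptyset\|^2
\le2\bra{\phi}H_{\rm hop}\ket{\phi}$. Summing over $e$ gives
\[
\bra{\phi_\emptyset}K\ket{\phi_\emptyset}+\|\phi-\phi_\emptyset\|^2
\le C\bra{\phi}H_0\ket{\phi}.
\]
If $\phi$ is orthogonal to $\Psi$, so is $\phi_\emptyset$, and the left
side is at least $\delta\|\phi\|^2$. The gap of $H_0$ is thus at least
$\Delta_0(\lambda)\equiv\delta(\lambda)/C\le1$.

Now take a unit vector $\phi=\alpha\Psi+\phi_\perp$ in a block with
$z\ne0$, and let $E$ be its energy. Then
$\|\phi_\perp\|^2\le E/\Delta_0$ and $\|\Pi\phi\|^2\le E$. By
Eq.~(\ref{start}),
$|\alpha|\sqrt{\epsilon/8}\le\|\Pi\phi\|+\|\phi_\perp\|
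\le2\sqrt{E/\Delta_0}$. Since $|\alpha|^2+\|\phi_\perp\|^2=1$, we find
$E\ge\epsilon\Delta_0/33$.

We conclude that $\Psi$, with $z=0$, is the unique ground state of $H$
in the full Hilbert space. The gap is $\Omega(1/(nR_0^2))$, as claimed in
Eqs.~(\ref{main}) and (\ref{line}). At $\lambda=0$ the ground state is a
product state in which all flags read $0$, the input ports hold
$\ket{0}$, and all other ports are empty.

\textit{Running time.}--- General adiabatic theorems involve higher
powers of the inverse gap and the norm of $dH/d\lambda$, which grows
with the system. We avoid both losses by combining the standard
integration by parts \cite{Jansen} with the factorized form of $H_0$,
and by adapting the speed to the gap \cite{Roland}.

The evolution stays in the block $z=0$. Stack the operators $F_e$ and
the projectors of $H_{\rm hop}$ into one column $\sF$, so that
$H_0=\sF^\dagger\sF$ and $\sF\Psi=0$. A prime denotes $d/d\lambda$, and
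$\sF''=0$. At most one node per rail is ready to fire in a legal
configuration, so $\|\sF'\|\le\beta$ for some $\beta=O(\sqrt n)$
independent of $\lambda$. Let $G$ be the inverse of $H_0$ on the
complement of $\Psi$, with $G\Psi=0$. Then $\|G\|\le1/\Delta_0$ and
$\|G\sF^\dagger\|\le\Delta_0^{-1/2}$. Put $a=\beta/\sqrt{\Delta_0}$.

Since $\Psi$ is real and normalized, $\Psi'$ is orthogonal to $\Psi$.
Differentiating $\sF\Psi=0$ gives $\sF\Psi'=-\sF'\Psi$ and
$\sF\Psi''=-2\sF'\Psi'$. Applying $G\sF^\dagger$ shows that
$\|\Psi'\|\le a$ and that the part of $\Psi''$ orthogonal to $\Psi$ has
norm at most $2a^2$. Now let $\chi=G\Psi'$, so that
$\|\chi\|\le a/\Delta_0$. Differentiating $H_0\chi=\Psi'$ and
$\langle\Psi|\chi\rangle=0$ gives
\[
\chi'=G\Psi''-GH_0'G\Psi'-\langle\Psi'|\chi\rangle\Psi .
\]
From $H_0'=\sF'^\dagger\sF+\sF^\dagger\sF'$ we get
$\|GH_0'G\|\le2a/\Delta_0$. Hence $\|\chi'\|\le5a^2/\Delta_0$.

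Choose the schedule $\dot\lambda=\Lambda\Delta_0(\lambda)/T$, where
$\Lambda=\int_0^1d\lambda/\Delta_0$, which takes total time $T$. The
vector $\xi=\dot\lambda\chi$ satisfies $\dot\Psi=H_0\xi$. If $V(t)$ is
the propagator, then
\[
\frac{d}{dt}\big(V^\dagger\Psi\big)=V^\dagger H_0\xi
=-i\frac{d}{dt}\big(V^\dagger\xi\big)+iV^\dagger\dot\xi .
\]
The distance between the final state and the final ground state is
therefore at most $2\max\|\xi\|+\int_0^1\|\xi'\|d\lambda$. The bounds
above give
\[
\|\xi\|\le\frac{\Lambda\beta}{T\sqrt{\Delta_0}},\qquad
\|\xi'\|\le\frac{\Lambda}{T}\left(\frac{\beta|\Delta_0'|}{\Delta_0^{3/2}}
+\frac{5\beta^2}{\Delta_0}\right).
\]
Because $\Delta_0$ decreases with $\lambda$, the distance is at most
\begin{equation}
\frac1T\left(\frac{4\beta\Lambda}{\sqrt{\Delta_0(1)}}
+5\beta^2\Lambda^2\right)=\frac{O(nR_0^2+n\Lambda^2)}{T}.
\label{error}
\end{equation}
Integrating Eq.~(\ref{delta}) gives $\Lambda=O(R_0+d\log(1+nR))$. This
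is $O(R_0)$ for the binary tree and $O(N+M\log M)$ for the path. The
times in Eqs.~(\ref{main}) and (\ref{line}) thus make the distance
smaller than $\epsilon/4$.

Finally, we measure the flags of the nodes that hold gates. By
Eq.~(\ref{finish}), they all read $1$ with probability at least
$1-\epsilon$. The state never left the block $z=0$, so the output ports
then hold exactly the output of the circuit. This completes the proof of
Eqs.~(\ref{main}) and (\ref{line}).

\textit{Optimality.}--- We give two upper bounds on the gap, restoring
$\cE$. The first applies to any local Hamiltonian and is a known
variance argument \cite{Dakic,Kuwahara}. The state
$(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$ has a circuit with $L=M$ and
$N=O(\log M)$. Suppose that a unique ground state $\Psi$ yields this
output with probability $p$ on $M$ designated qubits, with $O(1)$ of
them per particle. Suppose also that each term acts on $O(1)$ particles,
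and that the terms at any particle have total norm $O(\cE)$. The sum $Z$
of the $M$ operators $\sigma_z$ has variance at least $pM^2$, while
$\|[Z,[H,Z]]\|=O(M\cE)$. The trial state $(Z-\langle Z\rangle)\Psi$
gives
\[
\Delta\le\frac{\langle[Z,[H,Z]]\rangle}{2\Var Z}
=O\!\left(\frac{\cE}{pL}\right).
\]
At logarithmic depth, no such Hamiltonian can improve on the gap in
Eq.~(\ref{main}) by more than logarithmic factors.

The second bound covers deep circuits, and is in the spirit of the
limits on single clocks in Ref.~\cite{Bausch}. Call $H$ a \emph{history
Hamiltonian} if its ground state $\Psi$ is unique and lies in an
invariant subspace $\bigoplus_S\mathcal K_S\otimes(\mathbb C^2)^{\otimes M}$
of the following kind. The label $S$ runs over causally closed sets of
gates, and the clock spaces $\mathcal K_S$ are arbitrary. Off-diagonal
blocks connect $S$ only to sets that differ from it by one gate $g$, and
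the block that adds $g$ has the form $J\otimes U_g$ with
$\|J\|\le\cE$. The diagonal block at $S$ acts as the identity on every
qubit that $S$ has touched. The terms need not have a common ground
state. Weighted Feynman-Kitaev clocks and Eq.~(\ref{H}) belong to this
class.

Take a circuit with $L=\Theta(MN)$ in which at least $L/2$ gates depend
causally on qubit $1$. Examples are repeated butterfly networks with
$N\ge2\log_2M$ and brickwork circuits with $N\ge3M$. Let $p$ be the
probability in $\Psi$ that all gates have fired. Rotate the gates away,
and let $f$ be multiplication by $f_S=\max(0,2|S|/L-1)$. Then
$\|f\Psi\|^2\ge p$. Each $S$ is connected to at most $2M$ other sets, so,
with $E_0$ the ground energy,
\begin{align*}
\bra{\Psi}f(H-E_0)f\ket{\Psi}
&=-\tfrac12\sum_{S,S'}(f_S-f_{S'})^2\bra{\Psi_S}H\ket{\Psi_{S'}}\\
&\le4M\cE/L^2 .
\end{align*}
Every $S$ with $f_S\ne0$ has touched qubit $1$. A unitary $\sigma$ on
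that qubit therefore does not change the energy of $f\Psi$. Choose
$\sigma$ to exchange the two eigenvectors of the reduced density
operator of $f^{1/2}\Psi$ on qubit $1$. Then $\sigma f\Psi$ is
orthogonal to $\Psi$, and
\begin{equation}
\Delta\le\frac{4M\cE}{pL^2}=O\!\left(\frac{\cE}{pLN}\right).
\label{upper}
\end{equation}
Among history Hamiltonians with constant success probability, the gap in
Eq.~(\ref{main}) is thus optimal up to the factor $\log^42W$. The gap in
Eq.~(\ref{line}) is optimal up to a constant when $N\ge3M$.

In summary, the cost of simulating a circuit adiabatically can be
reduced from the square of its size to the product of its size and
depth, up to logarithms. The gain comes entirely from parallelism. For a
sequential circuit, $N=L$ and we recover the gap $\cE/L^2$, consistent
with the bounds that Ref.~\cite{Ganti} derived from sequential search.
We have not optimized the dimension of the particles, and for general
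circuits the interaction graph has bounded degree but is not a lattice.
It remains open whether the logarithms in Eq.~(\ref{main}) can be
removed, and whether a Hamiltonian outside the history class can beat
Eq.~(\ref{upper}) for deep circuits.

\end{document}
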